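# Optimal rate and range of estimation of very small probabilities of multivariate extreme events

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Valk (2016b) estimates the probability of a multivariate extreme event by stretching the standardised sample until it meets the event. Under a tail large deviation principle (LDP) and log-GW marginal tail limits, he proves strong consistency of the log-probability for the dilations of one fixed set, for *iid* data and probabilities bounded below by a power of the sample size $n$. Under the same tail assumptions, we prove an error bound which holds simultaneously for all events and all probability levels, for strongly mixing data with any mixing rate. Beyond the range of the sample, the bound is minimax optimal up to a constant factor. For *iid* data and probability $n^{-\tau}$, the optimal relative error in the log-probability is of order $\varepsilon(\log n)K_\theta(\tau)$. Here $\varepsilon$ is the rate of convergence in the tail limits, and $K_\theta(\tau)$ grows like $\log\tau$, $\log^2\tau$ or $\tau^{|\theta|}$ as the smallest log-GW index $\theta$ is positive, zero or negative. This determines how far consistent extrapolation can go. The limit set of the LDP is also estimated at the optimal rate.

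**Mathematics Subject Classification (2010):** 60F10, 60G70, 62G32, 62C20

## 1 Introduction

This article concerns estimation of the probability $p_n$ of an event in $\mathbb R^m$ from $n$ observations when
$$p_n=n^{-\tau_n}\quad\text{with}\quad\tau_n>1,\tag{1.1}$$
so that the sample is unlikely to contain any point of the event. Safety requirements for flood defences and offshore structures lead to such probabilities, and failure usually depends on several variables at once.

De Valk (2016b) proposed a model for this range. Dependence is described by an LDP with a homogeneous rate function, and the marginals by the log-Generalised Weibull (log-GW) tail limit of de Valk (2016a). His Theorem 4 states that for *iid* data, a simple estimator $\hat p_n$ satisfies $\log\hat p_n/\log p_n\to1$ almost surely. The events are the dilations of one fixed continuity set of the rate function, and $\tau_n$ is bounded away from $0$ and $\infty$. Rates of convergence, estimation of the rate function and serial dependence were left open.

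Later work has gone in three directions. For univariate log-GW quantile estimators, asymptotic normality was studied by de Valk (2016a), de Valk and Cai (2018) and Albert et al. (2020). The unit level set of the rate function is the limit set of scaled sample clouds (Davis et al. 1988; Kinoshita and Resnick 1991; Nolde and Wadsworth 2022), for which Simpson and Tawn (2024) and Wadsworth and Campbell (2024) developed inference methods. Finally, related stretching transformations are used for importance sampling by Deo and Murthy (2025), and for generating stress scenarios from data by Deo (2026). Minimax lower bounds are classical for tail indices (Hall and Welsh 1984; Drees 1998; Beirlant et al. 2006). We know of no earlier result giving the attainable accuracy or range for multivariate probabilities in this model.

We determine both, and show that de Valk's estimator attains them. His theorem is extended in four respects, without additional assumptions on the tail.

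1. One bound holds for all events and all probability levels, outside a single exceptional set of samples (Theorem 1). If the rate function is continuous, consistency is uniform over all increasing events in his probability range (Corollary 2).
2. The bound has an explicit rate, which the estimator attains without knowing it. No estimator has a better rate beyond the range of the sample (Theorem 2).
3. The exact range of consistency follows (Corollary 3), and it includes unbounded $\tau_n$. If no rate is assumed in the tail limits, then bounded $\tau_n$ is the largest possible range (Theorem 3).
4. The data may be strongly mixing at any rate. The only effect is to replace $\log n$ by an explicit number $L_n$, and this too is optimal.

Section 2 puts the model in quantitative form, and Section 3 introduces $L_n$. Upper bounds are stated in Section 4 and lower bounds in Section 5. An example and a discussion follow in Sections 6 and 7. The longer proofs and the lemmas are collected in Section 8.

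We write $\mathbb R^m_+=[0,\infty)^m$ and $\mathbf 1=(1,\dots,1)$. The norm $\|\cdot\|$ is the maximum norm, $d_H$ is the corresponding Hausdorff distance, and $\mathcal N_rA$ is the open $r$-neighbourhood of $A$ in $\mathbb R^m_+$. Interiors $A^o$ and closures $\bar A$ are relative to $\mathbb R^m_+$. A *cell* is a cube $k+[0,1)^m$ with $k\in\mathbb N_0^m$, and $\inf\emptyset=\infty$.

## 2 The tail LDP with a rate of convergence

Let $X$ have law $\pi$ on $\mathbb R^m$, with continuous marginals $F_j$ having positive endpoints. Put
$$\Psi_j:=-\log(1-F_j),\qquad q_j(z):=F_j^{-1}(1-e^{-z}),$$
and let $\Psi$ and $Q$ apply these functions componentwise. Then $q_j$ is strictly increasing and $\Psi_j(q_j(z))=z$. The vector $Y:=\Psi(X)$ has standard exponential marginals, and $X=Q(Y)$ almost surely. Denote the law of $Y$ by $\mu$.

With $h_\theta(\lambda):=\int_1^\lambda u^{\theta-1}du$, the model consists of the log-GW limits
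$$\lim_{z\to\infty}\frac{\log q_j(\lambda z)-\log q_j(z)}{g_j(z)}=h_{\theta_j}(\lambda)\quad\forall\lambda>0,\tag{2.1}$$
for some real $\theta_j$ and positive functions $g_j$, and the tail LDP
$$\inf I(\bar A)\le\liminf_{z\to\infty}\frac{-\log\mu(zA)}z\le\limsup_{z\to\infty}\frac{-\log\mu(zA)}z\le\inf I(A^o)\tag{2.2}$$
for all Borel $A\subset\mathbb R^m_+$. The rate function $I$ is lower semicontinuous and homogeneous of degree one, with $I(0)=0$ and $I(x)\ge\|x\|$ (de Valk 2016b, Section 3). Hence the *limit set* $G:=\{I\le1\}$ is a compact subset of $[0,1]^m$, star-shaped with respect to $0$, and $I(x)=\inf\{z>0:x\in zG\}$.

Call $\varepsilon:(0,\infty)\to(0,\infty)$ a *modulus* if it is nonincreasing and tends to $0$, while
$$\delta(z):=z\varepsilon(z)$$
is nondecreasing and at least $4$. Then $\delta(\lambda z)\le\lambda\delta(z)$ and $\varepsilon(z/\lambda)\le\lambda\varepsilon(z)$ for $\lambda\ge1$.

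Fix $z_0>0$, $\Theta>0$ and $\theta\in[-\Theta,\Theta)$. Let $\mathcal P(\varepsilon,\theta)$ consist of the laws $\pi$ with the following two properties.

First, for each $j$ we have $q_j(z_0/2)>0$, and for some $\theta_j\in[\theta,\Theta]$ and some positive $g_j$,
$$\sup_{\lambda\in[1/2,2]}\left|\frac{\log q_j(\lambda z)-\log q_j(z)}{g_j(z)}-h_{\theta_j}(\lambda)\right|\le\varepsilon(z)\quad\forall z\ge z_0.\tag{2.3}$$

Second, for some compact $G\subset[0,1]^m$, star-shaped with respect to $0$, and all $z>0$,
$$P(\operatorname{dist}(Y,zG)>\delta(z))\le e^{-z+\delta(z)},\tag{2.4}$$
$$P(\|Y-x\|\le\delta(z))\ge e^{-z-\delta(z)}\quad\forall x\in zG.\tag{2.5}$$

These conditions only give a name to the speed of convergence in (2.1) and (2.2).

**Proposition 1.** *A law $\pi$ satisfies (2.1) and (2.2) if and only if it belongs to $\mathcal P(\varepsilon,\theta)$ for some $\varepsilon,\theta,\Theta,z_0$. In that case, $G=\{I\le1\}$.*

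*Proof.* Assume (2.1) and (2.2). By monotonicity, convergence in (2.1) is locally uniform. Fix $\eta>0$. Apply (2.2) to the closed set $\{\operatorname{dist}(\cdot,G)\ge\eta\}$, and to the open balls of radius $\eta/2$ about the points of a finite $\eta/2$-net of $G$. This gives (2.4) and (2.5) for large $z$, with $\eta z$ in place of $\delta(z)$.

So (2.3)–(2.5) hold for $z\ge z_0$, with $z_0$ large, if $\varepsilon$ is replaced by a suitable bounded function $\varepsilon_0$ tending to $0$. A modulus which majorises $\varepsilon_0$ is
$$\varepsilon(z):=\frac{\max(4,z_0,\log 2m)}z+\sup_{u\ge z_0}\varepsilon_0(u)\min(1,u/z).$$
For $z<z_0$, (2.4) is then trivial, and (2.5) follows from $P(\|Y\|\le\delta(z))\ge1/2$.

Conversely, (2.3) at $z$ and $2z$ gives $g_j(2z)/g_j(z)\to2^{\theta_j}$, which extends the limit (2.1) from $[1/2,2]$ to all $\lambda$. Define $I(x):=\inf\{z>0:x\in zG\}$. If $x\in A^o$ and $I(x)<u$, then (2.5) at level $uz$ gives $\mu(zA)\ge e^{-uz-o(z)}$. If $0<u<\inf I(\bar A)$, then $uG$ and $\bar A$ are a positive distance apart, and (2.4) gives $\mu(zA)\le e^{-uz+o(z)}$. This is (2.2). The last claim follows from uniqueness of the rate function. ∎

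**Remark 1.** The requirement $\delta\ge4$ costs only a constant factor. Indeed, $G$ contains a point with first coordinate $1$, so (2.5) and the exponential marginal of $Y_1$ force $e^{-\delta}\le e^\delta-e^{-\delta}$.

The cost of marginal extrapolation by a factor $\lambda$ will be measured by
$$K_\theta(\lambda):=1+\lambda^{-\theta}\int_1^\lambda u^{\theta-1}\log u\,du\quad(\lambda\ge1),\qquad K_\theta(\lambda):=1\quad(\lambda<1).\tag{2.6}$$
The integral is familiar from extreme quantile estimation (de Haan and Ferreira 2006, Section 4.3; Albert et al. 2020). As $\lambda\to\infty$,
$$K_\theta(\lambda)\sim\begin{cases}\theta^{-1}\log\lambda&\text{if }\theta>0,\\ \tfrac12\log^2\lambda&\text{if }\theta=0,\\ \theta^{-2}\lambda^{|\theta|}&\text{if }\theta<0.\end{cases}\tag{2.7}$$

## 3 Serial dependence and the depth of a sample

Let $X^{(1)},X^{(2)},\dots$ be a stationary sequence with $X^{(i)}\sim\pi$, and put $Y^{(i)}:=\Psi(X^{(i)})$. For a given nonincreasing sequence $a(k)\in[0,1]$ tending to $0$, assume that for all $t,k\ge1$,
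$$|P(U\cap V)-P(U)P(V)|\le a(k)\quad\forall U\in\sigma(X^{(i)}:i\le t),\ V\in\sigma(X^{(i)}:i\ge t+k).\tag{3.1}$$
Define
$$b(l):=\min\{k\ge1:a(k)\le e^{-l}\},\qquad L_n:=\max\{l\in\mathbb N_0:e^lb(l)\le n\}.\tag{3.2}$$
Then $L_n\to\infty$ and $L_n\le\log n$. For *iid* data, $a=0$ and $L_n=\lfloor\log n\rfloor$. For $a(k)=k^{-s}$, we have $L_n=\frac s{1+s}\log n+O(1)$. Since $a(n)\le e^{-L_n}$, it follows that
$$\liminf_{n\to\infty}L_n/\log n>0\iff a(k)=O(k^{-s})\text{ for some }s>0.\tag{3.3}$$

We call $\Lambda(B):=-\log\pi(B)$ the *depth* of an event $B$, and write $\Lambda_D:=\Lambda\wedge D$. The number $L_n$ is the depth to which a sample can be trusted. By Lemma 2, every sequence satisfying (3.1) reveals $\mu$ down to depth $L_n-O(\log L_n)$. By Lemma 5, some such sequence shows nothing of a marginal tail beyond $L_n+O(1)$.

## 4 Bounds for the estimated probabilities of all events

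Choose $\kappa\in(0,1)$ and a level $y=y_n$ such that, whenever $L_n$ is large,
$$\kappa L_n\le y_n\le L_n-(m+2)\log L_n.\tag{4.1}$$
Standardise the sample by its ranks:
$$\hat Y^{(i)}_j:=-\log\frac{\#\{i'\le n:X_j^{(i')}>X_j^{(i)}\}+\frac12}n.$$
Given an estimator $\hat Q_n=(\hat q_1,\dots,\hat q_m)$ of $Q$, de Valk's estimator is $\hat\pi_n(B):=e^{-\hat\Lambda_n(B)}$, with
$$\hat\Lambda_n(B):=y\,\inf\bigl\{t>0:\#\{i\le n:\hat Q_n(t\hat Y^{(i)})\in B\}\ge ne^{-y}\bigr\}.\tag{4.2}$$
In his notation, $t=1/l$ and $e^{-y}=(k_n/n)^\xi$.

Unless stated otherwise, $\hat Q_n$ is the following version of the three-point estimator of de Valk (2016a). For $0<z\le y$, let $\hat q_j(z)$ be the order statistic $X_{j,\lfloor n(1-e^{-z})\rfloor+1:n}$. For $z>y$, use the log-GW curve through the values $u_k:=\log\hat q_j(y/2^k)$, $k=0,1,2$:
$$\log\hat q_j(z):=u_0-(u_0-u_1)\frac{h_{\hat\theta_j}(z/y)}{h_{\hat\theta_j}(1/2)},\qquad2^{\hat\theta_j}:=\frac{u_0-u_1}{u_1-u_2}.\tag{4.3}$$
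If this is undefined, choose $\hat q_j(z)$ arbitrarily. For any quantile estimator, put
$$\nu_n(D):=\max_j\sup_{0<z\le D}|\Psi_j(\hat q_j(z))-z|.$$
To estimate $G$, let $y\hat G_n$ be the union of the cells containing at least $ne^{-y}$ of the $\hat Y^{(i)}$.

A statement about all events must allow their boundaries to move. For example, the finite set $\{\hat Q_n(\hat Y^{(i)}):i\le n\}$ has probability zero, but its estimated probability is at least $e^{-y}$. Let $d(x,x'):=\|\Psi(x)-\Psi(x')\|$, with $\infty-\infty:=0$. For any $B\subset\mathbb R^m$, define the Borel sets
$$B^r:=\{x:d(x,x')<r\text{ for some }x'\in B\},\qquad B^{-r}:=\{x:d(x,x')<r\Rightarrow x'\in B\}.$$
Our criterion is
$$\Lambda_D(B^r)-r\le\hat\Lambda_n(B)\wedge D\le\Lambda_D(B^{-r})+r.\tag{4.4}$$
It is a logarithmic analogue of a bound on the Prokhorov distance; compare Jiang and O'Brien (2000). It becomes weaker as $r$ increases, and is trivial for $r\ge D$. The relative error at depth $D$ is $r/D$. For a half-space $B=\{x:x_1>t\}$,
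$$\Lambda(B)-r\le\Lambda(B^r)\le\Lambda(B^{-r})\le\Lambda(B)+r,\tag{4.5}$$
so (4.4) then gives $|\hat\Lambda_n(B)\wedge D-\Lambda_D(B)|\le2r$.

**Theorem 1.** *Assume $\pi\in\mathcal P(\varepsilon,\theta)$, (3.1) and (4.1). There are $C\ge1$, depending only on $m,\Theta,\kappa$, and $l_0$, depending also on $\varepsilon,z_0$, with the following property. For every $l\ge l_0$, on an event of probability at least $1-C/l$, the following hold for all $n$ with $L_n\ge l$.*

*(a) For every $D>0$ and every $B\subset\mathbb R^m$, (4.4) holds with*
$$r=r_n(D):=CD\,\varepsilon(D\wedge L_n)\,K_\theta(D/L_n).\tag{4.6}$$

*(b) For an arbitrary quantile estimator $\hat Q_n$, and without assuming (2.3), the same is true with*
$$r=CD\,\varepsilon(D\wedge L_n)+\nu_n(4D).$$
*In particular, if the marginals are known and $\hat Q_n=Q$, the factor $K_\theta$ disappears.*

*(c) $d_H(\hat G_n,G)\le C\varepsilon(L_n)$.*

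*Consequently, (a)–(c) hold almost surely for all large $n$.*

The proof is in Subsection 8.1. The estimators use none of $\varepsilon$, $\theta$ and $G$. By Proposition 1, the theorem applies to every law in de Valk's model.

**Corollary 1.** *Assume (2.1), (2.2), (3.1) and (4.1). Almost surely, for every $A\subset\mathbb R^m_+$ and every sequence $D_n\to\infty$ with $D_n=O(L_n)$, the events $B_n:=\Psi^{-1}(D_nA)$ satisfy*
$$\inf I(\bar A)\le\liminf_{n\to\infty}\frac{\hat\Lambda_n(B_n)}{D_n}\le\limsup_{n\to\infty}\frac{\hat\Lambda_n(B_n)}{D_n}\le\inf I(A^o).$$
*If $\hat Q_n=Q$, the restriction $D_n=O(L_n)$ is unnecessary.*

*Proof.* Fix $T>0$ and use (4.4) with $D=TD_n$, for which $r=o(D_n)$. For each $\eta>0$, eventually $B_n^r\subset\Psi^{-1}(D_n\mathcal N_\eta A)$. By (2.2), the lower limit is at least $T\wedge\inf I(\overline{\mathcal N_\eta A})$. Since $I$ has compact level sets, this tends to $\inf I(\bar A)$ as $\eta\to0$ and $T\to\infty$.

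If $x\in A^o$ and $\eta$ is small, then eventually $B_n^{-r}\supset\Psi^{-1}(D_n\mathcal N_\eta\{x\})$. If $I(x)<\infty$, take $T>I(x)$. By (2.2), the upper limit is at most $I(x)$. ∎

**Remark 2.** Theorem 4 of de Valk (2016b) is a special case. His conditions on $k_n$ and $\xi$ imply (4.1). His condition on the quantile estimator implies $\nu_n(T\log n)=o(\log n)$ almost surely for every $T$, as shown in the proof of his Lemma 3. So the argument above applies with Theorem 1(b) to all $D_n\asymp\log n$, and now the exceptional null set does not depend on $A$. We read his event $Q(A)$ as $\Psi^{-1}(A)$. The two have the same probability, and the second form allows an extrapolated quantile to fall in a gap of the support.

Failure events are often *increasing*: $x\in B$ and $x'\ge x$ componentwise imply $x'\in B$. For these events, the neighbourhoods in (4.4) can be removed.

**Corollary 2.** *Suppose in addition that $I$ is finite and continuous on $\mathbb R_+^m$, with modulus of continuity $\omega$ on $[0,3]^m$. Whenever Theorem 1(a) holds, every increasing Borel set $B$ with $u:=\Lambda(B)\in(0,\infty)$ satisfies*
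$$\left|\frac{\log\hat\pi_n(B)}{\log\pi(B)}-1\right|\le5\rho+\omega(4\rho),\qquad\rho:=r_n(2u)/u,$$
*provided that the right-hand side is less than $1$. In particular, for every $T$ and every $p_n'\to0$, the left-hand side tends to $0$ almost surely, uniformly over all increasing Borel sets with $e^{-TL_n}\le\pi(B)\le p_n'$.*

*Proof.* Put $D=2u$ and $r=r_n(D)\ge\delta(D)$. Let $z:=\Lambda(B^r)+2r\le D$. Then $e^{-z+\delta(z)}<\pi(B^r)$, so by (2.4) there are $x\in zG$ and $x'\in B$ with $\|\Psi(x')-x\|<2r$.

Put $x^*:=x+4r\mathbf 1$. Since $B$ is increasing, $B^{-r}$ contains every point whose image under $\Psi$ is within $r$ of $x^*$. By homogeneity, $I(x^*)\le z+u\omega(4\rho)\le D$. Thus (2.5) gives
$$\Lambda(B^{-r})\le\Lambda(B^r)+3r+u\omega(4\rho).$$
Both $u$ and $\hat\Lambda_n(B)\wedge D$ lie in $[\Lambda(B^r)-r,\Lambda(B^{-r})+r]$. This interval has length at most $u(5\rho+\omega(4\rho))<u$, so the truncation at $D$ is inactive. ∎

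## 5 Optimality of the rate and of the range

The following lower bounds apply to all estimators, and to every depth exceeding $L_n$ by a fixed factor. For *iid* data, this includes every $\tau_n$ in (1.1) which is bounded away from $1$.

**Theorem 2.** *Fix $\varepsilon$, $\theta$, the sequence $a$, and $\tau>1$. There is $c>0$, depending only on $\tau$ and $\Theta$, such that the following hold for all large $n$ and all $D\ge\tau L_n$.*

*(a) There are a half-space $B=\{x:x_1>t\}$ and two stationary sequences satisfying (3.1), with laws in $\mathcal P(\varepsilon,\theta)$, with this property. Whatever statistic is substituted for $\hat\Lambda_n(B)$, (4.4) with*
$$r=cD\min\{1,\varepsilon(L_n)K_\theta(D/L_n)\}$$
*fails with probability at least $\frac12-o(1)$ for one of the two sequences. Their common $\mu$ may be any law satisfying (2.4) and (2.5).*

*(b) Let $m\ge2$. The same holds with $r=cD\varepsilon(L_n)$, for a suitable event $B$ and two sequences with standard exponential marginals satisfying (2.4), (2.5) and (3.1). Moreover, every estimator of $G$ has Hausdorff error at least $c\varepsilon(L_n)$ with probability at least $\frac12-o(1)$ for one of these two sequences.*

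*The $o(1)$ terms depend only on $\tau$ and $L_n$.*

The proof is in Subsection 8.2. Failure of (4.4) implies an error greater than $r$ in estimating $\Lambda_D(B)$ itself. Thus the rates in Theorem 1 are optimal with unknown marginals, with known marginals, and for the limit set.

**Corollary 3.** *Let $D_n\to\infty$. Consider estimators which satisfy (4.4) for all $B$, with $D=D_n$ and some deterministic $r=o(D_n)$, with probability tending to $1$ uniformly over $\mathcal P(\varepsilon,\theta)$ and (3.1). Such an estimator exists if and only if*
$$\varepsilon(L_n)K_\theta(D_n/L_n)\to0,\tag{5.1}$$
*and then (4.2) is one.*

*Proof.* Sufficiency follows from Theorem 1(a). If the expression in (5.1) is bounded away from $0$ along a subsequence, then $D_n/L_n\to\infty$ along it, and Theorem 2(a) applies. ∎

By (2.7), for *iid* data and $p_n=n^{-\tau_n}$ with $\tau_n\to\infty$, condition (5.1) reads
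$$\begin{aligned}\varepsilon(\log n)\log\tau_n&\to0&&\text{if }\theta>0,\\ \varepsilon(\log n)\log^2\tau_n&\to0&&\text{if }\theta=0,\\ \varepsilon(\log n)\,\tau_n^{|\theta|}&\to0&&\text{if }\theta<0.\end{aligned}$$

In Theorem 2, the unfavourable laws depend on $n$. If only (2.1) and (2.2) are assumed, one fixed law suffices.

**Theorem 3.** *Fix the sequence $a$, a real $\theta$, a law $\mu$ satisfying (2.2), and $\tau>1$. Let $D_n\ge\tau L_n$ and $\rho_n\in(0,1]$ satisfy*
$$\liminf_{n\to\infty}\rho_n/K_\theta(D_n/L_n)=0.$$
*Let $\tilde\Lambda_n$ be any sequence of estimators. Then there are a stationary sequence satisfying (3.1), with $Y\sim\mu$ and with (2.1) for $\theta_1=\dots=\theta_m=\theta$, a subsequence $(n_k)$, and half-spaces $B_k$ with $\Lambda(B_k)\in[D_{n_k}/2,D_{n_k}]$, such that almost surely*
$$\left|\frac{\tilde\Lambda_{n_k}(B_k)}{\Lambda(B_k)}-1\right|\ge c\rho_{n_k}\quad\text{for infinitely many }k.$$
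*Here $c>0$ depends only on $\tau$.*

The proof is in Subsection 8.3. Taking $\rho_n=1$ shows that the range $D_n=O(L_n)$ of Corollary 1 cannot be enlarged. Taking $D_n=\tau L_n$ and $\rho_n\to0$ shows that no rate holds throughout the model. By (3.3), probabilities $n^{-\tau_n}$ with bounded $\tau_n$ can be estimated consistently throughout the model exactly when the mixing bound decays at some polynomial rate.

## 6 An example

Let $W\sim N(0,\Sigma)$, with $\Sigma$ a nonsingular correlation matrix, and let $X=W$ or $X=(e^{W_1},\dots,e^{W_m})$. Put $\varphi(w):=(\frac12\max(w_j,0)^2)_{j\le m}$. By Mills' ratio, $\|Y-\varphi(W)\|\le C\log(2+\|W\|)$. Take
$$G:=\varphi(\{w:w^\top\Sigma^{-1}w\le2\}),\qquad\delta(z):=C\log(e+z),$$
with $C$ large, depending on $\Sigma$.

Then (2.4) follows from $P(\chi^2_m>2z)\le C(1+z)^{m/2}e^{-z}$. For (2.5), consider a cube of side $(1+z)^{-1/2}$ about a point $w$ with $w^\top\Sigma^{-1}w\le2z$. On this cube, the density of $W$ is at least $ce^{-z}$ and $\varphi$ varies by $O(1)$. Finally, the normal quantile at level $1-e^{-z}$ is $\sqrt{2z}\,(1+O(z^{-1}\log z))$. So (2.3) holds with $\theta_j=0$ in the normal case and $\theta_j=\frac12$ in the lognormal case.

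For *iid* or polynomially mixing data and $D\asymp\log n$, Theorem 1 therefore gives $r=O(\log\log n)$. Up to the displacement of the boundary, all probabilities $n^{-\tau}$ with $\tau$ in a compact subset of $(0,\infty)$ are estimated within a factor $(\log n)^{O(1)}$. Consistency persists as long as
$$\log\log\frac1{p_n}=o\left(\sqrt{\frac{\log n}{\log\log n}}\right)\ \text{(normal)},\qquad\log\log\frac1{p_n}=o\left(\frac{\log n}{\log\log n}\right)\ \text{(lognormal)}.$$
Both ranges extend far below every power of $n$. If $m=2$ and the correlation is nonnegative, then $I$ is continuous, and Corollary 2 applies as well.

## 7 Discussion

Beyond the sample, the attainable accuracy is a product of two factors. The first, $\varepsilon(L_n)$, is the distance of the tail from its limit at the largest depth the data can reveal. The second, $K_\theta$, is due entirely to the marginals: extrapolating the dependence structure further does not increase the relative error.

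Theorem 2 also confirms a remark of de Valk (2016b), that stronger forms of convergence require further assumptions. Even for bounded $\delta$, the optimal $r$ does not tend to zero, so no estimator has $\hat\pi_n(B)/\pi(B)\to1$ uniformly over the class. Results of that kind, such as the univariate one in de Valk (2016a), assume convergence in (2.1) faster than $1/z$.

Some questions remain. Our bounds match up to constants only, and we give no limit distribution for the error. We do not claim optimality at depths below $L_n$, where direct counting is available. The choice (4.1) requires a known bound on the mixing rate, and adaptation to an unknown rate is not addressed. Nor do we treat the variant of (4.2) in Theorem 5 of de Valk (2016b), where the stretch factor is chosen freely in an interval.

## 8 Proofs and lemmas

Below, $C$ and $c$ are positive constants which may change from line to line. They depend only on $m,\Theta,\kappa$ in Subsections 8.1 and 8.4, and only on $\tau,\Theta$ in Subsections 8.2 and 8.3. We discard the null set on which $X^{(i)}\ne Q(Y^{(i)})$ for some $i$.

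### 8.1 Proof of Theorem 1

Intersect the events of Lemma 2 over all levels from $l$ onwards. The intersection has probability at least $1-C/l$. On it, Lemmas 3 and 4 apply to every $n$ with $L_n\ge l$. By (4.1), $\varepsilon(D\wedge y)\le\kappa^{-1}\varepsilon(D\wedge L_n)$. Part (c) follows at once from Lemma 3(b,c).

For (b), let $C_0$ be the constant of Lemma 3, and put
$$\Delta:=D\varepsilon(D\wedge y),\qquad\nu:=\nu_n(4D),\qquad r:=(2C_0+3)\Delta+\nu.$$
Note that $\delta(D)\le\Delta$ and $D\varepsilon(y)\le\Delta$. We may assume $r<D$.

*The first inequality in (4.4).* This is trivial if $\hat\Lambda_n(B)\ge D$. Otherwise, let $t$ belong to the set in (4.2), with $z:=ty<D$. By Lemma 3(b), there are an index $i$ and a point $x\in zG$ such that
$$x':=\hat Q_n(t\hat Y^{(i)})\in B,\qquad\|t\hat Y^{(i)}-x\|\le tC_0\delta(y)=C_0z\varepsilon(y)\le C_0\Delta.$$
In particular, $\|t\hat Y^{(i)}\|\le2D$, so $\|\Psi(x')-x\|\le C_0\Delta+\nu$. Since $\delta(z)\le\Delta$, the event $\|Y-x\|\le\delta(z)$ implies $X\in B^r$. By (2.5), $\Lambda(B^r)\le ty+\Delta$. Now take the infimum over $t$.

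*The second inequality in (4.4).* This is trivial unless $u:=\Lambda(B^{-r})<D$. Put $z:=u+3\Delta\le2D$. Then $\delta(z)\le2\Delta$, so $e^{-z+\delta(z)}<\pi(B^{-r})$. By (2.4), there are $x'\in B^{-r}$ and $x\in zG$ with $\|\Psi(x')-x\|\le2\Delta$.

Put $t:=z/y$ and apply Lemma 3(c) to $x/t\in yG$. At least $ne^{-y}$ indices $i$ satisfy
$$\|t\hat Y^{(i)}-x\|\le C_0z\varepsilon(y)\le2C_0\Delta.$$
For these, $\|t\hat Y^{(i)}\|\le4D$, and hence
$$d(\hat Q_n(t\hat Y^{(i)}),x')\le(2C_0+2)\Delta+\nu<r.$$
Since $x'\in B^{-r}$, all these points $\hat Q_n(t\hat Y^{(i)})$ lie in $B$. Therefore $\hat\Lambda_n(B)\le z\le u+r$, which proves (b).

For (a), we may assume $r_n(D)<D$. By (4.1) and Lemma 1,
$$\varepsilon(y)K_\theta(4D/y)\le C\varepsilon(D\wedge L_n)K_\theta(D/L_n).$$
If the constant in (4.6) is large enough, the left-hand side is small enough for Lemma 4 to apply at $4D$. Inserting that lemma's bound in (b), and using $\Delta\ge4$, gives (a). ∎

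### 8.2 Proof of Theorem 2

We use the standard two-point method. Put
$$\beta:=\min(2,\tau^{1/4}),\qquad s:=\beta L_n,\qquad z:=D/\beta.$$
Take the sequence $(Z^{(i)},U^{(i)})$ of Lemma 5. From it we construct two sequences, indexed by $\sigma\in\{0,1\}$, whose first $n$ terms coincide if $\max_{i\le n}Z^{(i)}\le s$. This event has probability at least $1-25e^{-(\beta-1)L_n}$. It then suffices to show that no single value of the estimate meets the required bound for both $\sigma$.

*(a)* Fix $\mu$ satisfying (2.4) and (2.5). One example is the law of $Z\mathbf 1$, with $G$ the diagonal of $[0,1]^m$. Realise $Y^{(i)}\sim\mu$ as a measurable function of $(Z^{(i)},U^{(i)})$ with $Y_1^{(i)}=Z^{(i)}$. For $j\ge2$, let $\log q_j=h_\theta$.

Put $\lambda:=z/s\ge\beta$. By Lemma 1, $K_\theta(\lambda)-1\ge cK_\theta(D/L_n)$. Let
$$\rho:=c_1\min\{1,\varepsilon(L_n)K_\theta(D/L_n)\},$$
with a small constant $c_1\le\log\beta$. Lemma 1 provides $\eta\in(0,Cc_1\varepsilon(L_n)]$ with $h_{\theta+\eta}(\lambda)=h_\theta(\lambda e^\rho)$. Define the first marginal quantile function $q^\sigma$ by
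$$\log q^\sigma(u):=\begin{cases}h_\theta(u)&\text{if }u\le s,\\h_\theta(s)+s^\theta h_{\theta+\sigma\eta}(u/s)&\text{if }u>s.\end{cases}$$

The function $q^0$ satisfies (2.3) without error. For $q^1$, use the index $\theta+\eta$, which is at most $\Theta$ for large $n$, and
$$g(u):=u(\log q^1)'(u)=u^\theta\max(1,u/s)^\eta.$$
The quotient in (2.3) at level $u$, with ratio $\lambda'\in[1/2,2]$, equals $\int_1^{\lambda'}\{g(uv)/g(u)\}\,dv/v$. Here $g(uv)/g(u)=v^{\theta+\eta'}$ for some $\eta'\in[0,\eta]$, and $\eta'=\eta$ if $u\ge2s$. So the error vanishes for $u\ge2s$, and is at most $C\eta$ for $u<2s$. In the latter range, $\varepsilon(u)\ge\varepsilon(L_n)/4$. Hence both laws belong to $\mathcal P(\varepsilon,\theta)$ if $c_1$ is small.

By the choice of $\eta$, $q^1(z)=q^0(ze^\rho)$. The half-space $B:=\{x:x_1>q^1(z)\}$ thus has depth $z$ for $\sigma=1$, and depth $ze^\rho\le D$ for $\sigma=0$. If one value satisfied (4.4) for both laws, (4.5) would give $ze^\rho-2r\le z+2r$, so $r\ge D\rho/8$. This proves (a).

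*(b)* Put $\gamma:=1/\beta$, $k:=\beta s$ and $\eta:=\varepsilon(k)/2$. Then $\eta\ge\varepsilon(L_n)/8$, and $\eta\le(1-\gamma)/2$ for large $n$. Define
$$\psi_\sigma(u):=\gamma u+\sigma\eta\max(u-k,0).$$
Let $W:=Z$ if $U\le\frac12$, and $W:=\psi_\sigma(Z)$ otherwise. Its survival function is
$$H_\sigma(w)=\tfrac12e^{-w}+\tfrac12e^{-\psi_\sigma^{-1}(w)}.$$
Put $Y_2:=-\log H_\sigma(W)$, $Y_j:=Z$ for $j\ne2$, and $X:=Y$. The marginals are standard exponential, and $0\le Y_2-W\le\log2$. If $Z\le s$, then $W\le s=\gamma k$, and $Y$ does not depend on $\sigma$.

Let $G_\sigma$ be the union of the segments from $0$ to $\mathbf 1$ and from $0$ to $(1,\gamma+\sigma\eta,1,\dots,1)$. For $0\le u\le v$,
$$|\psi_\sigma(u)-(\gamma+\sigma\eta)u|\le\eta\min(v,k)\le\delta(v)/2.$$
Thus $Z\le v$ implies $\operatorname{dist}(Y,vG_\sigma)\le\delta(v)/2+\log2\le\delta(v)$, which gives (2.4).

For (2.5), take a point of $vG_\sigma$ with first coordinate $u$. Require $Z\in[u,u+1]$, and require $U$ to select the appropriate segment. This event has probability at least $\frac12(1-e^{-1})e^{-v}\ge e^{-v-4}$. On it, $Y$ is within $\delta(v)/2+1+\log2\le\delta(v)$ of the point.

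The point $(1,\gamma+\eta,1,\dots,1)$ is at distance at least $\eta/2$ from $G_0$. This proves the assertion about $G$.

For the probabilities, let $B_t:=\{x:\Psi_1(x_1)-\Psi_2(x_2)>t\}$ with $t>0$. If $U\le\frac12$, then $Y_1-Y_2\le0$. Otherwise,
$$Y_1-Y_2=f(Z-\psi_\sigma(Z)),\qquad f(u):=\log\frac{1+e^u}2.$$
With $\chi_\sigma$ the inverse of $u\mapsto u-\psi_\sigma(u)$, the depth of $B_t$ is therefore
$$\Lambda^\sigma(B_t)=\log2+\chi_\sigma(f^{-1}(t)).$$
Since $\frac12\le f'\le1$ on $[0,\infty)$, this is Lipschitz in $t$ with constant $4/(1-\gamma)$.

Choose $t:=f((1-\gamma)z)\ge cD$. Since $z\ge\beta k$,
$$\Lambda^0(B_t)=\log2+z,\qquad\Lambda^1(B_t)-\Lambda^0(B_t)=\frac{\eta(z-k)}{1-\gamma-\eta}\ge c\eta D.$$
Both depths are at most $D$ for large $n$. For $2r<t$, we have $B_{t+2r}\subset B_t^{-r}$ and $B_t^r\subset B_{t-2r}$. So a value satisfying (4.4) for both laws forces $r\ge c\eta D$. ∎

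### 8.3 Proof of Theorem 3

Take $\Theta>|\theta|$. Let $\beta$, $Y^{(i)}$ and $q_2,\dots,q_m$ be as in the proof of Theorem 2(a). For a subsequence $(n_k)$, put
$$s_k:=\beta L_{n_k},\qquad z_k:=D_{n_k}/\beta,\qquad\rho'_k:=\rho_{n_k}\log\beta.$$
Let $\eta_k$ be given by Lemma 1 for $\lambda=z_k/s_k$ and $\rho=\rho_k'$. Then $\eta_k\le C\rho_{n_k}/K_\theta(D_{n_k}/L_{n_k})$. We can therefore choose the subsequence so that
$$\eta_k\to0,\qquad s_{k+1}>D_{n_k},\qquad\sum_ke^{-(\beta-1)L_{n_k}}<\infty.$$

For $\sigma\in\{0,1\}^{\mathbb N}$, define the first marginal by
$$\log q^\sigma(z):=\int_1^zg^\sigma(u)\frac{du}u,\qquad g^\sigma(u):=u^\theta\exp\left(\int_0^u\sum_k\sigma_k\eta_k1_{[s_k,D_{n_k}]}(v)\frac{dv}v\right).$$
As $\eta_k\to0$, $g^\sigma$ is regularly varying with index $\theta$, so (2.1) holds.

On $(0,s_k]$, $q^\sigma$ depends only on $\sigma_1,\dots,\sigma_{k-1}$. On $[s_k,D_{n_k}]$,
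$$\log q^\sigma(u)=\log q^\sigma(s_k)+g^\sigma(s_k)h_{\theta+\sigma_k\eta_k}(u/s_k).$$
As before, there is a half-space $B_k$, depending only on $\sigma_1,\dots,\sigma_{k-1}$, with depth $z_k$ if $\sigma_k=1$ and depth $z_ke^{\rho_k'}$ if $\sigma_k=0$. No number has relative error below $\rho'_k/3$ for both depths.

Now let the $\sigma_k$ be independent fair bits, independent of $(Y^{(i)})$. Let $T_k$ be the value of $\tilde\Lambda_{n_k}(B_k)$ on the sample generated with $(\sigma_1,\dots,\sigma_{k-1},0,0,\dots)$. Given $(Y^{(i)})$ and $\sigma_1,\dots,\sigma_{k-1}$, the event
$$|T_k/\Lambda(B_k)-1|\ge\rho_k'/3$$
is determined by $\sigma_k$ and has probability at least $\frac12$. By the conditional Borel–Cantelli lemma, it occurs infinitely often almost surely.

By Lemma 5 and the Borel–Cantelli lemma, almost surely $\max_{i\le n_k}Z^{(i)}\le s_k$ for all large $k$. For these $k$, $T_k$ is the estimate computed from the actual sample. Fubini's theorem now yields a fixed $\sigma$ with the required property, with $c=\frac13\log\beta$. ∎

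### 8.4 Lemmas

**Lemma 1.** *Let $|\vartheta|\le\Theta$. The function $K_\vartheta(\lambda)$ is nondecreasing in $\lambda$ and nonincreasing in $\vartheta$. For $\lambda\ge1$,*
$$1+\log\lambda+\lambda^{-\vartheta}\le CK_\vartheta(\lambda),\qquad K_\vartheta(2\lambda)\le CK_\vartheta(\lambda).\tag{8.1}$$
*For $\lambda>1$ and $0<\rho\le\log2$, there is $\eta$ such that*
$$h_{\vartheta+\eta}(\lambda)=h_\vartheta(\lambda e^\rho),\qquad0<\eta\le\frac{2^\Theta\rho}{K_\vartheta(\lambda)-1}.$$

*Proof.* With $S=\log\lambda$, we have $K_\vartheta(\lambda)=1+\int_0^S(S-s)e^{-\vartheta s}ds$, which shows the monotonicity. The first bound in (8.1) is trivial for $S\le2$. For $S>2$, it follows by restricting the integral to $[0,1]$ and to $[S-1,S]$. The second follows from the first and
$$K_\vartheta(2\lambda)\le1+2^\Theta K_\vartheta(\lambda)+2^\Theta\log(2\lambda).$$
Finally, $u^\eta-1\ge\eta\log u$ gives
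$$h_{\vartheta+\eta}(\lambda)-h_\vartheta(\lambda)\ge\eta\lambda^\vartheta(K_\vartheta(\lambda)-1),$$
whereas $0<h_\vartheta(\lambda e^\rho)-h_\vartheta(\lambda)\le2^\Theta\lambda^\vartheta\rho$. Apply the intermediate value theorem in $\eta$. ∎

**Lemma 2.** *Assume (3.1), and let $\mu_n$ be the empirical measure of $Y^{(1)},\dots,Y^{(n)}$. For a large integer $l$, put $w:=l-(m+2)\log l+7+\log m$. With probability at least $1-Cl^{-2}$, for all $n$ with $L_n\ge l$ and all Borel $A\subset\mathbb R_+^m$,*
$$\mu_n(A)\le4\mu(\mathcal N_1A)+e^{-w},\qquad\mu(A)\le4\mu_n(\mathcal N_1A)+e^{-w}.\tag{8.2}$$

*Proof.* Put $b:=b(l)$ and $N:=\lceil e^lb\rceil$, so that $L_n\ge l$ means $n\ge N$. Partition $\mathbb R_+^m$ into the $l^m$ cells in $[0,l)^m$ and a remainder, whose probability is at most $me^{-l}$.

Let $S$ be one of these sets, with $p:=\mu(S)>0$; null sets can be ignored. We use a standard martingale decomposition. Let $\mathcal F_i$ be generated by the first $i$ observations, and be trivial for $i\le0$. Put
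$$\xi_i:=1(Y^{(i)}\in S),\qquad\eta_i:=\mathrm E[\xi_i\mid\mathcal F_{i-b}].$$
Applying (3.1) to $\{\eta_i>p\}$ and $\{\xi_i=1\}$ gives $\mathrm E|\eta_i-p|\le2a(b)\le2e^{-l}$.

The variables $\xi_i-\eta_i$ have mean zero and variance at most $p$, and they are uncorrelated at lags $b$ or more. Their average $M$ over $i\le N$ therefore has $\mathrm EM^2\le2bp/N\le2pe^{-l}$. Since $|M|-p/2\le M^2/(2p)$,
$$\mathrm E\bigl(|\mu_N(S)-p|-p/2\bigr)_+\le3e^{-l}.$$

For a probability measure $\mu'$, define the convex functional
$$V(\mu'):=\sum_S\bigl(|\mu'(S)-\mu(S)|-\mu(S)/2\bigr)_+.$$
Let $V_k$ be its value at the empirical measure of the $k$-th block of $N$ observations. The sequence $(V_k)$ is stationary and nonnegative, with mean at most $3(l^m+1)e^{-l}$. The maximal ergodic inequality states that
$$P\Bigl(\sup_kk^{-1}(V_1+\dots+V_k)>\omega\Bigr)\le\mathrm EV_1/\omega.$$
Take $\omega:=e^{-w}/4$. By convexity, with probability at least $1-Cl^{-2}$ we have $V(\mu_{kN})\le\omega$ for all $k$.

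If $kN\le n<(k+1)N$, then $\frac12\mu_{kN}\le\mu_n\le2\mu_{(k+1)N}$. Every union $R$ of sets of the partition thus satisfies
$$\tfrac14\mu(R)-\tfrac12\omega\le\mu_n(R)\le3\mu(R)+2\omega.$$
The cells meeting $A$ lie in $\mathcal N_1A$. Apply the last display to the union of those in $[0,l)^m$, adding the remainder for the upper bound. As $3me^{-l}\le e^{-w}/2$ for large $l$, (8.2) follows. ∎

**Lemma 3.** *Assume (2.4), (2.5), (4.1), and (8.2) with $l=L_n$ large. Write $\delta=\delta(y)$. There is $C_0$, depending only on $m$, such that:*

*(a) for $0<z\le y$, $X_{j,\lfloor n(1-e^{-z})\rfloor+1:n}=q_j(z')$ for some $z'$ with $|z'-z|\le3$;*

*(b) fewer than $ne^{-y}$ of the $\hat Y^{(i)}$ are further than $C_0\delta$ from $yG$;*

*(c) for every $x\in yG$, some cell contained in the ball of radius $C_0\delta$ about $x$ contains at least $ne^{-y}$ of the $\hat Y^{(i)}$.*

*Proof.* Put $v:=y+7+\log m\le w$, so that $n\ge e^v$. Let $S_j(u):=\mu_n(\{x:x_j>u\})$. By (8.2),
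$$\tfrac14(e^{-u-1}-e^{-v})\le S_j(u)\le4e^{1-u}+e^{-v}.$$
Hence
$$e^{-u-3}\le S_j(u)<S_j(u)+\frac1{2n}\le e^{-u+3}\qquad(0\le u\le v-2).\tag{8.3}$$
The order statistic in (a) is $q_j(\inf\{u:S_j(u)<e^{-z}\})$, so (a) follows.

Call $i$ *regular* if $\|Y^{(i)}\|\le v-2$. Since $\hat Y_j^{(i)}=-\log(S_j(Y_j^{(i)})+\frac1{2n})$, (8.3) gives $\|\hat Y^{(i)}-Y^{(i)}\|\le3$ for regular $i$. The fraction of irregular indices is at most $me^{5-v}=e^{-y-2}$.

For (b), put $z:=y+4\delta\le2y$, so that $\delta(z)\le2\delta$. By (2.4) and (8.2), the fraction of indices with $\operatorname{dist}(Y^{(i)},zG)>2\delta+1$ is at most
$$4e^{-y-2\delta}+e^{-v}\le4e^{-y-8}+e^{-y-7}.$$
Together with the irregular indices, this is less than $e^{-y}$. All other indices satisfy $\operatorname{dist}(\hat Y^{(i)},yG)\le(2\delta+1)+3+4\delta\le7\delta$.

For (c), choose $M\ge2$, depending only on $m$, such that $e^{(M-1)u}-1\ge4(4u+2)^m$ for all $u\ge4$. Put $z:=y-M\delta>0$ and $x':=xz/y\in zG$. By (2.5) and (8.2), the fraction of indices with $\|Y^{(i)}-x'\|\le\delta+1$ is at least
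$$\tfrac14(e^{(M-1)\delta}-1)e^{-y}\ge(4\delta+2)^me^{-y}.$$
These indices are regular, so their $\hat Y^{(i)}$ lie within $2\delta$ of $x'$. That ball meets at most $(4\delta+2)^m$ cells, and one of them contains at least $ne^{-y}$ points. This cell lies within $(M+3)\delta$ of $x$. ∎

**Lemma 4.** *Assume (2.3) and the conclusion of Lemma 3(a), with $y$ large. There are $c,C$ such that the estimator (4.3) satisfies*
$$\nu_n(D)\le3+CD\varepsilon(y)K_\theta(D/y)$$
*for every $D$ with $\varepsilon(y)K_\theta(D/y)\le c$.*

*Proof.* Lemma 3(a) covers $z\le y$. Fix $j$, drop it from the notation, and write $\vartheta=\theta_j$, $h=h_\vartheta$ and $K=K_\vartheta$. Put $s:=y/8$ and $\epsilon:=\varepsilon(s)$, so that $4/s\le\epsilon\le8\varepsilon(y)$. Define
$$\phi(\lambda):=\frac{\log q(\lambda s)-\log q(s)}{g(s)},\qquad\hat\phi(\lambda):=\frac{\log\hat q(\lambda s)-\log q(s)}{g(s)},$$
and $J(\lambda):=1+\int_1^\lambda u^{\vartheta-1}\log u\,du$. Splitting the integral defining $h$ at $u=e$ gives $h(\lambda)\le CJ(\lambda)$ for $\lambda\ge1$. By (8.1), $J(\lambda)\le C\lambda^\vartheta K(\lambda)$.

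*The true quantiles.* Let $g_i:=g(2^is)$. By (2.3) at $2^is$ and at $2^{i+1}s$,
$$\log q(2^{i+1}s)-\log q(2^is)=g_i\,(h(2)+O(\epsilon))=g_{i+1}\,(-h(1/2)+O(\epsilon)).$$
Since $h(2)=-2^\vartheta h(1/2)$, it follows that $g_i/g_0=2^{i\vartheta}e^{O(i\epsilon)}$. For $2^k\le\lambda<2^{k+1}$,
$$h(\lambda)=\sum_{i<k}2^{i\vartheta}h(2)+2^{k\vartheta}h(\lambda/2^k).$$
Decompose $\phi(\lambda)$ into the same increments. For $\lambda\ge1$ with $\epsilon\log\lambda\le1$, this gives
$$|\phi(\lambda)-h(\lambda)|\le C\epsilon\sum_{i=0}^k(i+1)2^{i\vartheta}\le C\epsilon J(\lambda)\le C\epsilon\lambda^\vartheta K(\lambda).\tag{8.4}$$

*The fitted quantiles.* By Lemma 3(a) and (8.4), $\hat\phi(\lambda)=h(\lambda)+O(\epsilon)$ for $\lambda=2,4,8$. In particular, (4.3) is well defined. For $\lambda\ge8$, it reads $\hat\phi(\lambda)=\hat a+\hat bh_{\hat\theta}(\lambda)$, where
$$2^{\hat\theta}=\frac{\hat\phi(8)-\hat\phi(4)}{\hat\phi(4)-\hat\phi(2)},\qquad\hat b=\frac{\hat\phi(8)-\hat\phi(4)}{h_{\hat\theta}(8)-h_{\hat\theta}(4)},\qquad\hat a=\hat\phi(8)-\hat bh_{\hat\theta}(8).$$
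Hence $\hat\theta-\vartheta$, $\hat b-1$ and $\hat a$ are all $O(\epsilon)$. If $\epsilon\log\lambda\le1$, then $|u^{\hat\theta-\vartheta}-1|\le C\epsilon\log u$ on $[1,\lambda]$. So for such $\lambda\ge8$,
$$|\hat\phi(\lambda)-h(\lambda)|\le C\epsilon J(\lambda)\le C\epsilon\lambda^\vartheta K(\lambda).\tag{8.5}$$

*Comparison.* Let $z=\lambda s\in(y,D]$, and put $\eta:=C'\epsilon K(\lambda)$ with a large constant $C'$. By Lemma 1, $\eta\le CC'\varepsilon(y)K_\theta(D/y)$, which is at most $\log2$ if $c$ is small. If $C'$ is large, (8.1) then gives $\epsilon\log(2\lambda)\le1$. Moreover,
$$|h(\lambda e^{\pm\eta})-h(\lambda)|\ge2^{-\Theta}\lambda^\vartheta\eta.$$
For $C'$ large, this exceeds the sum of the bound (8.5) at $\lambda$ and the bound (8.4) at $\lambda e^{\pm\eta}$. Therefore
$$\phi(\lambda e^{-\eta})\le\hat\phi(\lambda)\le\phi(\lambda e^\eta),$$
that is, $q(ze^{-\eta})\le\hat q(z)\le q(ze^\eta)$. Applying $\Psi_j$ gives $|\Psi_j(\hat q(z))-z|\le2\eta z$. ∎

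**Lemma 5.** *There is a stationary sequence $(Z^{(i)},U^{(i)})$ satisfying (3.1), in which the $Z^{(i)}$ are standard exponential and the $U^{(i)}$ are iid uniform and independent of $(Z^{(i)})$, such that*
$$P\Bigl(\max_{i\le n}Z^{(i)}>u\Bigr)\le25e^{L_n-u}\qquad\forall n\ge1,\ u>0.$$

*Proof.* We superpose moving maxima. Let $\zeta_{l,t}$, for $l\ge1$ and $t\in\mathbb Z$, be independent Bernoulli variables whose laws depend only on $l$. Choose these laws so that $\xi_{l,i}:=\max_{0\le t<b(l)}\zeta_{l,i-t}$ satisfies
$$P(\xi_{l,i}=0)=\frac{1-e^{-l}}{1-e^{-l-1}}.$$
Let $N_i$ be the largest $l$ with $\xi_{l,i}=1$, or $0$ if there is none. The product telescopes, so $P(N_i\ge l)=e^{-l}$. Put $Z^{(i)}:=N_i+V_i$, with independent variables $V_i$ having density proportional to $e^{-v}$ on $[0,1)$. Then $Z^{(i)}$ is standard exponential. Adjoin independent uniforms $U^{(i)}$.

To verify (3.1) at lag $k$, let $l_k$ be the least $l\ge1$ with $b(l)>k$. If there is none, the past up to $t$ and the future from $t+k$ are independent. Otherwise, they are conditionally independent given the collection $\mathcal Z$ of variables $\zeta$ used by both. All of these vanish if $N_t<l_k$.

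A conditional probability given $\mathcal Z$ therefore takes values in $[0,1]$ and is constant outside an event of probability at most $e^{-l_k}$. Its variance is at most $e^{-l_k}$. For a past event $U$ and a future event $V$, the Cauchy–Schwarz inequality gives
$$|P(U\cap V)-P(U)P(V)|=|\operatorname{Cov}(P(U\mid\mathcal Z),P(V\mid\mathcal Z))|\le e^{-l_k}<a(k).$$
The last inequality holds because $b(l_k)>k$.

The bound on the maximum is trivial for $u<L_n+1$. For $l>L_n$, (3.2) gives $n/b(l)<e^{L_n+1}$. The variables $\zeta_{l,t}$ entering $\xi_{l,1},\dots,\xi_{l,n}$ are covered by at most $n/b(l)+2$ windows of length $b(l)$. Each window contains a $1$ with probability at most $e^{-l}$. So for $u\ge L_n+1$,
$$P\Bigl(\max_{i\le n}Z^{(i)}>u\Bigr)\le\sum_{l\ge\lfloor u\rfloor}(e^{L_n+1}+2)e^{-l}\le25e^{L_n-u}.\qquad∎$$

## References

Albert, C., Dutfoy, A., Gardes, L., Girard, S. (2020). An extreme quantile estimator for the log-generalized Weibull-tail model. *Econometrics and Statistics* 13, 137–174.

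Beirlant, J., Bouquiaux, C., Werker, B.J.M. (2006). Semiparametric lower bounds for tail index estimation. *J. Statist. Plann. Inference* 136, 705–729.

Davis, R.A., Mulrow, E., Resnick, S.I. (1988). Almost sure limit sets of random samples in $\mathbb R^d$. *Adv. Appl. Probab.* 20, 573–599.

de Haan, L., Ferreira, A. (2006). *Extreme Value Theory: An Introduction.* Springer.

de Valk, C. (2016a). Approximation of high quantiles from intermediate quantiles. *Extremes* 19, 661–686. arXiv:1307.6501.

de Valk, C. (2016b). Approximation and estimation of very small probabilities of multivariate extreme events. *Extremes* 19, 687–717. arXiv:1503.00489. Statement numbers refer to the version dated 16 December 2015.

de Valk, C., Cai, J.-J. (2018). A high quantile estimator based on the log-generalized Weibull tail limit. *Econometrics and Statistics* 6, 107–128.

Deo, A. (2026). Generating plausible stress scenarios via large deviations. arXiv:2606.31122.

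Deo, A., Murthy, K. (2025). Achieving efficiency in black-box simulation of distribution tails with self-structuring importance samplers. *Oper. Res.* 73, 325–343.

Drees, H. (1998). Optimal rates of convergence for estimates of the extreme value index. *Ann. Statist.* 26, 434–448.

Hall, P., Welsh, A.H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* 12, 1079–1084.

Jiang, T., O'Brien, G.L. (2000). The metric of large deviation convergence. *J. Theoret. Probab.* 13, 805–824.

Kinoshita, K., Resnick, S.I. (1991). Convergence of scaled random samples in $\mathbb R^d$. *Ann. Probab.* 19, 1640–1663.

Nolde, N., Wadsworth, J.L. (2022). Linking representations for multivariate extremes via a limit set. *Adv. Appl. Probab.* 54, 688–717.

Simpson, E.S., Tawn, J.A. (2024). Estimating the limiting shape of bivariate scaled sample clouds: with additional benefits of self-consistent inference for existing extremal dependence properties. *Electron. J. Stat.* 18, 4582–4611.

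Wadsworth, J.L., Campbell, R. (2024). Statistical inference for multivariate extremes via a geometric approach. *J. R. Stat. Soc. B* 86, 1243–1265.
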